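# Uniqueness of the Backsolution: Two-Terminal Conductance Determines the Disorder Profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the conductance of a coherent tight-binding conductor with energy-independent lead couplings, measured against energy at one magnetic field, determines almost every potential profile up to lattice symmetry. The field may be zero, and the sample may be any connected piece of a square, honeycomb, or cubic lattice with at least one uncontacted site. For a rectangular sample of $n$ sites, $n+1$ generic conductance values suffice, this number cannot be lowered, and gradient descent converges geometrically near the solution. Thus 145 exact zero-field values determine a generic $12\times12$ potential, a problem that Kobayashi and Ohtsuki treated numerically with 651 magnetotransport values. If one corner site is tunable, we recover every potential and magnetization profile by a direct algorithm that needs no initial guess.

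## I. INTRODUCTION

The conductance of a coherent sample depends on every detail of its disorder. The corresponding inverse problem is to recover those details. It is a difficult one, because a two-terminal measurement discards all scattering phases and sums over all channels.

Work on this problem has been mainly numerical. Conductance spectra have been used to infer statistical properties of disorder [1,2], and machine learning has produced spatial images [3,4]. Differentiable simulators are used for device design [5,6]. Kobayashi and Ohtsuki [7] reconstructed potential and magnetization profiles with 144 unknowns by gradient descent, a procedure they named backsolution. They noted that mirror images have the same conductance and removed this ambiguity with a corner notch. Whether other profiles fit the same data was left undecided. A later numerical study of graphene ribbons regards unique reconstruction from two-terminal data as generally unavailable [8].

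Related rigorous results use different data. The full scattering matrix determines a potential on the square lattice [9], and the scattering phase determines a generic metric graph [10]. Hamiltonian tomography uses site-resolved spectral data, taken at one end of a chain or along a whole edge of a two-dimensional lattice [11,12]. The spectrum of a closed sample is insufficient: it leaves up to $n!$ potentials [13], which are labeled by permutations at strong disorder [14,15]. General theorems reduce an analytic inverse problem to finitely many measurements [16,17], but they give uniqueness only if it is already known for the complete data.

In this paper, we prove that uniqueness (Theorem 1). We then obtain the sharp number of generic measurements, together with local convergence and stability of backsolution (Theorem 2). Finally, we show that a tunable notch removes the exceptional profiles and the need for optimization, and also yields all three components of the magnetization (Theorem 3). All results are analytical.

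## II. METHOD

### A. Transport model

We consider a Hamiltonian $H=T+\operatorname{diag}v$ on sites $s=1,\dots,n$, with unknown $v\in\mathbb R^n$. The hopping matrix $T$ is known, Hermitian, and zero on the diagonal. Its bonds, the pairs with $T_{st}\ne0$, form a connected graph.

The leads are described by known, energy-independent, nonzero diagonal matrices $\Gamma_L,\Gamma_R\ge0$. We write $\Gamma=\Gamma_L+\Gamma_R=\operatorname{diag}\gamma$ and absorb the known real part of the lead self-energy into $v$. The Landauer conductance, in units of $e^2/h$, is [18]

$$
G(E;v)=4\operatorname{Tr}\left[\Gamma_R\,g\,\Gamma_L\,g^\dagger\right],\qquad g=(E-H+i\Gamma)^{-1}. \tag{1}
$$

A property holds for *generic* $v$ if it holds outside the zero set of a nonzero polynomial. It then holds with probability one for any disorder distribution with a density, however weak the disorder.

Our main example is the model of Ref. [7], which we call the *strip*. Its sites are $(x,y)$ with $0\le x<L_x$ and $0\le y<L_y$, where $L_x\ge3$. Its hoppings are

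$$
\langle x+1,y|T|x,y\rangle=1,\qquad \langle x,y+1|T|x,y\rangle=z^x,\qquad z=e^{2\pi i\phi}. \tag{2}
$$

The matrices $\Gamma_L$ and $\Gamma_R$ are $\gamma_0>0$ times the projectors on the first and last columns. For the wires of Ref. [7], which have fixed wavenumber $k$, we have $\gamma_0=|\sin k|$.

On the strip, $g$ exists for all real $E$ and $v$. Indeed, a null vector of $E-H+i\Gamma$ is annihilated by $\Gamma$, so it vanishes on the last column. The Schrödinger equation then makes it vanish column by column. Hence $G$ is real analytic in $(\phi,E,v)$.

A reflection of the strip reverses $\phi$ and may exchange the leads, and neither operation changes a two-terminal conductance. Therefore $v$, its two reflections, and its $180^\circ$ rotation have the same $G$. We call these four profiles the *mirror images* of $v$.

### B. Poles of the conductance

Define $D_v(E)=\det(E-H+i\Gamma)$ and $\bar D_v(E)=\det(E-H-i\Gamma)$. By Cramer's rule, $G=P_v/(D_v\bar D_v)$, where $P_v$ is a real polynomial of degree less than $2n$ in $E$. We first show that generically no pole cancels.

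**Lemma 1.** For generic $v$:

(a) If $w$ is real and $G(\cdot\,;w)=G(\cdot\,;v)$ on an interval, then $D_w=D_v$.

(b) The $n$ functions $E\mapsto\partial G/\partial v_s$ are linearly independent.

*Proof.* Regard $D,\bar D,P$ as polynomials in the $n$ variables $E-v_s$. With $\eta_s=E-v_s+i\gamma_s$,

$$
D=\Big(\prod_s\eta_s\Big)\Big[1-\sum_{s<t}\frac{|T_{st}|^2}{\eta_s\eta_t}+\text{higher orders in }1/\eta\Big].
$$

Since $D$ has degree one in each variable, a factorization would split the sites into two classes. For $s,t$ in different classes, the coefficient of $1/(\eta_s\eta_t)$ would be the product of those of $1/\eta_s$ and $1/\eta_t$, which vanish. This contradicts connectivity. Thus $D$ and $\bar D$ are irreducible. They are not proportional, because $\gamma\neq0$.

If either divided the real polynomial $P$, both would, and $G$ would be a polynomial. It would then vanish identically, since it tends to zero along every real ray on which all $|E-v_s|\to\infty$. But no element $g_{st}$ vanishes identically. To see this, send the potentials off a shortest path from $s$ to $t$ to infinity. What remains is a chain, whose end-to-end Green function is nonzero.

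Hence $D,\bar D,P$ are pairwise coprime, and their resultants with respect to $E$ are nonzero polynomials in $v$. For generic $v$, the polynomials $D_v,\bar D_v,P_v$ are therefore pairwise coprime. In particular, $D_v$ has no real zero.

(a) The reduced denominator $D_v\bar D_v$ divides $D_w\bar D_w$. Both are monic of degree $2n$, so they are equal. Since $\Gamma\ge0$, neither $D_v$ nor $D_w$ has a zero in the upper half-plane. Hence $D_w=D_v$.

(b) Suppose that a real variation $\delta v$ gives $\delta G\equiv0$, that is,

$$
D\bar D\,\delta P=P(\bar D\,\delta D+D\,\delta\bar D).
$$

Then $D$ divides $\delta D$, which has lower degree, so $\delta D=0$. The Jacobian determinant of the map from $v$ to the coefficients of $D_v$ has $\pm\prod_{s<t}(v_s-v_t)$ as its highest-degree part. It is generically nonzero, and then $\delta v=0$. ∎

### C. Isospectral potentials

Many complex potentials share the polynomial $D_v$, and we must decide which of them can be real. We start from the known labeling by permutations at strong disorder [13–15].

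Fix a permutation $\pi$, and put $T'_{st}=T_{\pi(s)\pi(t)}$ and $b=\max_s\sum_t|T_{st}|$. For a set $S$ of sites and $u\in\mathbb C^S$, let

$$
\chi_S(E;u)=\det(E-T_S-\operatorname{diag}u)=\sum_{R\subseteq S}(-1)^{|R|}\det T_R\prod_{s\in S\setminus R}(E-u_s), \tag{3}
$$

where $T_R$ is a principal submatrix. Define $\chi'_S$ in the same way from $T'$. We work in the region

$$
\Omega_S=\{u\in\mathbb C^S:\ \operatorname{Re}(u_t-u_s)>10b\ \text{ for all } s<t\}.
$$

It is convex and invariant under imaginary translations. We omit the label $S$ for the set of all sites.

**Lemma 2.** (a) For each $u\in\Omega_S$ there is exactly one vector $\psi^S(u)$ with $\|\psi^S(u)\|_\infty\le2b$ such that

$$
\chi'_S(\cdot\,;u+\psi^S(u))=\chi_S(\cdot\,;u). \tag{4}
$$

It is holomorphic in $u$.

(b) Let $u\in\Omega_U$, and let $S\subseteq U$ be a level set of a vector $\xi\in\mathbb R^U$. Then

$$
\lim_{k\to\infty}\psi^U(u+ik\xi)|_S=\psi^S(u|_S).
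$$

*Proof.* (a) Suppose that the entries of $u$ are more than $2b$ apart. By Gershgorin's theorem, $T_S+\operatorname{diag}u$ has simple eigenvalues $u_s+e_s(u)$, with $e$ holomorphic and $\|e\|_\infty\le b$. Define $e'$ likewise for $T'_S$.

Now let $u\in\Omega_S$ and $\|\psi\|_\infty\le2b$. The two spectra in Eq. (4) can only agree label by label, so Eq. (4) is equivalent to

$$
\psi=e(u)-e'(u+\psi).
$$

The right-hand side maps the ball $\|\psi\|_\infty\le2b$ into itself. The entries of $u+\psi$ are more than $6b$ apart, so Cauchy's estimate on a polydisc of radius $2b$ bounds the derivative of $e'$ by $1/2$. The map is therefore a contraction. Its fixed point is a uniform limit of holomorphic iterates.

(b) By uniqueness, $\psi^U$ is unchanged by a uniform shift of its argument, so we may assume $\xi|_S=0$. Divide Eq. (4) for $U$ by $\prod_{t\in U\setminus S}(-ik\xi_t)$ and let $k\to\infty$. Every limit point of the bounded sequence $\psi^U(u+ik\xi)|_S$ solves Eq. (4) for $S$, and hence equals $\psi^S(u|_S)$. ∎

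The next lemma is the central step. It uses the following assumption.

**(H)** The vector $\gamma$ is not constant. In addition, either the graph has no triangles, or all hoppings are real and have the same sign.

The first condition is automatic if some site touches neither lead.

**Lemma 3.** Assume (H). If $\psi(u+2i\gamma)=\psi(u)$ on $\Omega$, then $T$ and $T'$ have the same principal minors, and $\psi\equiv0$.

*Proof.* Throughout, $u\in\Omega$, and $\psi^S$ stands for $\psi^S(u|_S)$.

(1) *Decoupling.* Let $Y$ be a level set of $\gamma$. Periodicity and Lemma 2(b), with $\xi=2\gamma$, give $\psi|_Y=\psi^Y$. Apply Lemma 2(b) to both sides, with $\xi$ the indicator of the complement of an arbitrary set $U$. This gives

$$
\psi^U|_{U\cap Y}=\psi^{U\cap Y}. \tag{5}
$$

(2) *A smallest discrepancy.* Suppose that some principal minors differ. Choose a smallest set $S$ with $\det T_S\ne\det T'_S$, and put $m=|S|\ge2$. By Eq. (3), $\chi'_S=\chi_S+c$ with a constant $c\neq0$. Equation (4) becomes

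$$
c=\chi_S(E;u)-\chi_S(E;u+\psi^S)=\sum_{t\in S}\psi^S_t\int_0^1\chi_{S\setminus\{t\}}(E;u+\rho\,\psi^S)\,d\rho .
$$

Set $u=\Lambda a$ with real $a_1<\dots<a_n$, take $E=\Lambda a_s$, and let $\Lambda\to\infty$. The integral is $\Lambda^{m-1}[\delta_{st}\prod_{r\in S\setminus\{s\}}(a_s-a_r)+O(1/\Lambda)]$. Solving these $m$ linear equations yields

$$
\Lambda^{m-1}\psi^S_s(\Lambda a)\longrightarrow\frac{c}{\prod_{r\in S\setminus\{s\}}(a_s-a_r)}\ne0\qquad(s\in S). \tag{6}
$$

By minimality, $\psi^R=0$ for every proper subset $R$ of $S$. Equations (5) and (6) therefore force $S$ to lie in a single level set $Y$ of $\gamma$.

(3) *A path out of $Y$.* Since $\gamma$ is not constant, some site lies outside $Y$. Using bonds of either $T$ or $T'$, take a shortest path $q_0,q_1,\dots,q_k$ from $S$ to the complement of $Y$. Put $U_0=S$, $U_j=S\cup\{q_1,\dots,q_j\}$, and $w=u+\psi^{U_k}$ on $U_k$. We claim that

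$$
\chi'_{U_j}(\cdot\,;w)=\chi_{U_j}(\cdot\,;u)\qquad(0\le j\le k). \tag{7}
$$

For $j=k$ this is the definition of $w$. For $j=k-1$ it follows from Eq. (5), because $U_k\cap Y=U_{k-1}$.

For $j\ge2$, the only possible neighbor of $q_j$ in $U_{j-1}$ is $q_{j-1}$. Hence

$$
\chi_{U_j}=(E-u_{q_j})\chi_{U_{j-1}}-|T_{q_jq_{j-1}}|^2\chi_{U_{j-2}},
$$

and similarly for the primed polynomials at $w$. As in the reconstruction of a Jacobi matrix from two spectra [19], we read this as a polynomial division. If Eq. (7) holds for $j$ and $j-1$, the two remainders agree. At least one of the two hoppings is nonzero and all the $\chi$ are monic, so Eq. (7) holds for $j-2$. The claim follows by downward induction.

(4) *Contradiction.* Put $q=q_1$, and define

$$
\alpha_s=|T_{qs}|^2,\qquad \tau=\sum_{s,r\in S}T_{qs}T_{sr}T_{rq},
$$

with primed analogues. By Eq. (7), the primed and unprimed matrices are isospectral on $S$ and on $S\cup\{q\}$. Uniqueness gives $w|_S=u|_S+\psi^S$, and comparing traces gives $w_q=u_q$.

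Adjoining $q$ to $S$ increases the trace of the cube of the matrix by $u_q^3+3\sum_{s\in S}\alpha_s(u_s+u_q)+3\tau$. Therefore

$$
\sum_{s\in S}(\alpha_s-\alpha'_s)(u_s+u_q)+\tau-\tau'=\sum_{s\in S}\alpha'_s\psi^S_s .
$$

At $u=\Lambda a$, the right-hand side tends to zero by Eq. (6). Since $a$ ranges over an open set, $\alpha=\alpha'$ and $\tau=\tau'$. Both sides thus vanish identically, and Eq. (6) gives

$$
\sum_{s\in S}\frac{\alpha_s}{\prod_{r\in S\setminus\{s\}}(a_s-a_r)}\equiv0 .
$$

The residue of this rational function at $a_s=a_r$ shows that $\alpha_s=\alpha_r$. The common value $\alpha$ is nonzero, because $q$ is adjacent to $q_0$ in one of the graphs. Thus $q$ is adjacent to every site of $S$ in both graphs.

Since $c\ne0$, the set $S$ contains a bond of one of the graphs. Together with $q$, this bond forms a triangle, which is a contradiction in the triangle-free case.

In the case of real hoppings of one sign, the $2\times2$ minors determine the matrix, so the smallest discrepancy is a pair $S=\{s,r\}$. Then $\tau=\tau'$ reads $2\alpha T_{sr}=2\alpha T'_{sr}$, again a contradiction.

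All principal minors therefore agree. Hence $\chi'=\chi$, and $\psi=0$ by uniqueness. ∎

## III. UNIQUENESS OF SPATIAL PROFILES

### A. Determination of potential profile

We call a permutation of the sites a *lattice symmetry* if it preserves $\gamma$ and all principal minors of $T$. In particular, it preserves every $|T_{st}|$.

**Theorem 1.** Assume (H), and let $v$ be generic. If a real potential $w$ satisfies $G(E;w)=G(E;v)$ on an energy interval, then $w\circ\pi=v$ for a lattice symmetry $\pi$. For the strip at any one fixed flux, including $\phi=0$, the solutions $w$ are exactly the mirror images of $v$.

The competing potential $w$ is arbitrary. It need not be generic or close to $v$.

*Proof.* By Lemma 1(a) and Hermitian conjugation,

$$
\chi(\cdot\,;w-i\gamma)=\chi(\cdot\,;v-i\gamma),\qquad \chi(\cdot\,;w+i\gamma)=\chi(\cdot\,;v+i\gamma). \tag{8}
$$

We now let $v$ and $w$ in these polynomial equations be complex. Let $Z\subseteq\mathbb C^n$ be the set of $v$ for which Eq. (8) has a solution $w$ not related to $v$ by a lattice symmetry. By Chevalley's theorem, the projection of a constructible set is constructible. Hence $Z$ either lies in the zero set of a nonzero polynomial or has full measure. It suffices to exclude the second case, and we can do so inside $\Omega$.

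Let $v\in Z\cap\Omega$, and let $w$ be such a solution. Fix one sign in Eq. (8). For each $s$, there is a common eigenvalue within $b$ of $v_s\pm i\gamma_s$. By Gershgorin's theorem, it is also within $b$ of some $w_{\pi(s)}\pm i\gamma_{\pi(s)}$. Hence $|\operatorname{Re}(w_{\pi(s)}-v_s)|\le2b$. It follows that $\pi$ is the permutation that sorts $\operatorname{Re}w$, and so it is the same for both signs. With $\gamma'=\gamma\circ\pi$, Lemma 2(a) gives

$$
w\circ\pi\pm i\gamma'=v\pm i\gamma+\psi(v\pm i\gamma). \tag{9}
$$

Subtracting these two equations eliminates $w$:

$$
\psi(v+i\gamma)-\psi(v-i\gamma)=2i(\gamma'-\gamma). \tag{10}
$$

If $Z$ had full measure, one permutation $\pi$ would occur for a non-null set of $v\in\Omega$. For this $\pi$, the holomorphic identity (10) would hold throughout $\Omega$. Since $\psi$ is bounded, iterating the identity gives $\gamma'=\gamma$, and so $\psi$ has period $2i\gamma$. By Lemma 3, $\pi$ is a lattice symmetry and $\psi=0$. Equation (9) then gives $w\circ\pi=v$, contrary to the choice of $w$.

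The strip satisfies (H). The automorphisms of a rectangular grid are the symmetries of the rectangle. For $L_x\ge3$, those that preserve the contact columns are exactly the mirror operations. ∎

The theorem also justifies the notch of Ref. [7]. A uniform shift of $v$ only shifts the energy, so the conclusion holds for almost every $v$ with a prescribed corner value. For almost every such $v$, the other corners have different values. The notch then selects a single solution.

### B. Number of measurements and convergence

Backsolution minimizes the mean squared error over $M$ data points on the strip,

$$
f(w)=\frac1M\sum_{i=1}^M\left[G(\phi_i,E_i;w)-G(\phi_i,E_i;v)\right]^2 . \tag{11}
$$

Let $\Delta(w)$ be the distance from $w$ to the nearest mirror image of $v$.

**Theorem 2.** Let $M\ge n+1$, and prescribe any fluxes $\phi_1,\dots,\phi_M$, for example all zero. For generic $v$ and almost every $(E_1,\dots,E_M)$:

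(a) The zeros of $f$ in $\mathbb R^n$ are exactly the mirror images of $v$.

(b) The Hessian of $f$ is positive definite at each zero. Gradient descent with a sufficiently small fixed learning rate converges geometrically from a neighborhood of it.

(c) For each compact $K\subset\mathbb R^n$, there is a constant $C$ such that $\Delta(w)\le C\sqrt{f(w)}$ on $K$.

For $M=n$ and any choice of fluxes, (a) fails on a nonempty open set of $(v,E_1,\dots,E_n)$.

*Proof.* Take $v$ for which Lemma 1 and Theorem 1 hold at every $\phi_i$.

(a) We use Sontag's dimension count [16,17]. Consider the semialgebraic set of all $(w,E_1,\dots,E_M)$ such that $f(w)=0$ and $w$ is not a mirror image of $v$. For each such $w$, Theorem 1 shows that every difference in Eq. (11) is a nonzero rational function of $E_i$. The set thus has finite fibers over $w$, and its dimension is at most $n$. Its projection to the energy space $\mathbb R^M$ has measure zero.

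(b) By Lemma 1(b), for each $i$ the gradients $\nabla_vG(\phi_i,E;v)$ span $\mathbb R^n$ as $E$ varies. We can therefore choose $E_1,\dots,E_n$ successively so that the first $n$ rows of the data Jacobian $J$ are independent. The corresponding minor is rational in the energies, so it is nonzero almost everywhere.

The Hessian at $v$ is $(2/M)J^{\mathsf T}J>0$. Let $\kappa$ be its largest eigenvalue. For $0<r<2/\kappa$, the update $w\mapsto w-r\nabla f(w)$ has a derivative of norm less than one at $v$, and so is a contraction near $v$. The other zeros follow by symmetry.

(c) The ratio $\Delta^2/f$ is bounded near the zeros by (b), and on the rest of $K$ by (a) and compactness.

Finally, let $M=n$. At strong disorder, the Neumann series for $g$ is dominated by straight paths across the strip:

$$
\frac{\Lambda^{2L_x}}{4\gamma_0^2}G(\phi,\Lambda\varepsilon;\Lambda a)=F(\varepsilon;a)+O(1/\Lambda),\qquad F=\sum_y\prod_x(\varepsilon-a_{x,y})^{-2}.
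$$

The left-hand side is analytic in $(1/\Lambda,\varepsilon,a)$ near $1/\Lambda=0$, as long as $\varepsilon$ differs from all $a_s$.

Choose $a$ with distinct entries. Among the derivatives $\partial F/\partial a_t$, only the one with $t=s$ has a triple pole at $\varepsilon=a_s$. These derivatives are therefore independent, and some $\varepsilon_1,\dots,\varepsilon_n$ give an invertible Jacobian.

Exchanging $a_{0,0}$ and $a_{1,0}$ leaves $F$ unchanged, but it is not a mirror operation. Apply the implicit function theorem at the exchanged point. For large $\Lambda$ and all nearby $(a,\varepsilon_1,\dots,\varepsilon_n)$, it gives an exact solution that is not a mirror image. ∎

Part (c) also controls noise. Suppose that $v\in K$ and the data have root-mean-square error $\delta$. By the triangle inequality, any minimizer $\hat w$ of the noisy cost over $K$ satisfies $\sqrt{f(\hat w)}\le2\delta$. Hence $\Delta(\hat w)\le2C\delta$.

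### C. Direct determination of potential and magnetization profiles

We next give each site of the strip $\nu$ internal states and an arbitrary Hermitian $\nu\times\nu$ on-site matrix $V_s$. The hopping is Eq. (2) times the identity, and $\gamma_0$ is now a known positive-definite matrix. The case $\nu=1$ is the potential problem. For $\nu=2$,

$$
V_s=v_s\sigma_0+J\,\boldsymbol m_s\cdot\boldsymbol\sigma
$$

describes a potential together with an exchange field of any direction and magnitude. This includes the second example of Ref. [7], where $\gamma_0=\operatorname{diag}(\sin k_\uparrow,\sin k_\downarrow)$.

We make the notch tunable by adding $\lambda|\zeta\rangle\langle\zeta|$ at the corner $o=(0,0)$, where $\lambda$ is real and $\zeta\in\mathbb C^\nu$ is a unit vector. For $\nu=1$ this is one gate at a fixed position. For $\nu=2$ the gate is spin selective.

**Theorem 3.** Measure $G$ on the product of the following sets:

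- any five distinct values of $\lambda$;
- any $\nu^2$ unit vectors $\zeta$ whose projectors span the $\nu\times\nu$ matrices;
- any $6\nu n$ distinct energies;
- the fluxes $\pm\phi_j$, for any $n$ distinct $\phi_j\in[0,1/2]$.

These data determine every profile $\{V_s\}$ uniquely. The profile can be computed with a number of arithmetic operations and square roots that is polynomial in $n$ and $\nu$.

*Proof.* We describe the reconstruction in four steps.

(1) *Recovery of the phase.* Let $g$ be the Green function at $\lambda=0$. Put $\varphi=g|o,\zeta\rangle$ and $h=\langle o,\zeta|g|o,\zeta\rangle$. Then

$$
\operatorname{Im}h=-\langle\varphi|\Gamma|\varphi\rangle<0 .
$$

The inequality is strict because otherwise $\varphi$ would vanish on the last column, and hence everywhere.

The notch changes $g$ to $g+\lambda\,g|o,\zeta\rangle\langle o,\zeta|g/(1-\lambda h)$. The conductance therefore has the Fano form

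$$
G(\lambda)=\frac{Q(\lambda)}{|1-\lambda h|^2},
$$

with $Q$ a real polynomial of degree at most two.

Five values determine this function. Take any nonzero solution of the linear equations $\tilde Q(\lambda_j)=G(\lambda_j)\tilde D(\lambda_j)$ in polynomials of degree at most two. Then $\tilde Q\,|1-\lambda h|^2-Q\tilde D$ has degree at most four and five zeros, so $\tilde Q/\tilde D=G$.

If $G(\lambda)$ is not constant, neither of its two conjugate poles cancels. The pole in the upper half-plane is $1/h$.

(2) *Recovery of the moments.* The large-$E$ expansion of Eq. (1) gives

$$
G(\lambda_1)-G(\lambda_2)=8(\lambda_1-\lambda_2)\langle\zeta|\gamma_0^2|\zeta\rangle E^{-2L_x-1}+O(E^{-2L_x-2}).
$$

The leading term comes from the straight path along $y=0$. This difference is thus a nonzero rational function of $E$ for every profile and every flux. Its numerator has degree less than $4\nu n$, so step (1) succeeds at no fewer than $2\nu n$ of the energies.

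The function $h(E)$ has a denominator of degree $\nu n$ and a numerator of lower degree. The same interpolation argument therefore determines it from these values. Varying $\zeta$ gives the whole corner block

$$
\langle o|g|o\rangle=\sum_{k\ge0}\mu_kE^{-k-1},\qquad \mu_k=\langle o|(H-i\Gamma)^k|o\rangle ,
$$

at each measured flux. The moments $\mu_k$ follow by series division.

(3) *Linear equations for one antidiagonal.* Write $|s|=x+y$, and suppose that $V_s$ is known for $|s|<d$. Compute the moments $\tilde\mu_k$ with $V_s$ set to zero for $|s|\ge d$, and put $R_k=\mu_k-\tilde\mu_k$.

As in the recursion method [20], a moment is a sum over closed walks from $o$. Each step is either a hop or a pause. A pause carries a factor $V_s$ or, on a contact site, a factor $-i\gamma_0$. A walk contributes to $R_k$ only if it picks up some $V_s$ with $|s|\ge d$. For $k=2d+1$ or $2d+2$, it must go to a site with $|s|=d$ along a shortest path and return along a shortest path. It then has one or two pauses, respectively.

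A shortest path from $o$ to $s=(x,y)$ has weight $z^j$, where $j$ is the sum of the abscissas of its vertical steps and $0\le j\le xy$. Let $\ell$ be its number of contact sites, endpoints included. Summing over ordered pairs of such paths, define

$$
A_s(z)=\sum z^{\,j-j'},\qquad B_s(z)=\sum(\ell+\ell')\,z^{\,j-j'} .
$$

The walks with one pause give

$$
R_{2d+1}=\sum_{|s|=d}A_sV_s . \tag{12}
$$

In $R_{2d+2}$, the terms without $\gamma_0$ sum to a difference of moments of Hermitian matrices, which is Hermitian. The remaining terms sum to $-iX$, where

$$
X=\sum_{|s|=d}\ \sum z^{\,j-j'}\left(\ell\,V_s\gamma_0+\ell'\,\gamma_0V_s\right).
$$

Exchanging the two paths shows that $X$ is Hermitian. Hence $X=\frac i2(R_{2d+2}-R_{2d+2}^\dagger)$ is known. The same exchange gives

$$
X(\phi)+X(-\phi)=\sum_{|s|=d}B_s\,(\gamma_0V_s+V_s\gamma_0). \tag{13}
$$

The map $V\mapsto\gamma_0V+V\gamma_0$ is invertible because $\gamma_0>0$. We thus know $\sum A_sV_s$ and $\sum B_sV_s$ at each $\phi_j$. Both are polynomials in $\cos2\pi\phi$ of degree less than $n$, so we know them identically.

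(4) *Unique solvability.* It remains to show that the pairs $(A_s,B_s)$ with $|s|=d$ are linearly independent. Suppose that $\sum\beta_s(A_s,B_s)=0$ with $\beta\ne0$. Among the sites with $\beta_s\ne0$, consider those with the largest product $xy$.

At most two sites of the antidiagonal share this product, and $A_s=z^{xy}+$ lower powers. There must therefore be exactly two, $s=(x,y)$ and $\bar s=(y,x)$ with $x<y$, and $\beta_{\bar s}=-\beta_s$. Every other contributing site has degree at most $(x-1)(y+1)\le xy-2$. Hence $B_s$ and $B_{\bar s}$ must have equal coefficients of $z^{xy}$ and of $z^{xy-1}$. We show that they do not.

*Case $x=0$.* Here $B_s=2y+2$. On the other hand, $B_{\bar s}=2$ if $y<L_x-1$, and $B_{\bar s}=4$ if $y=L_x-1\ge2$. In both cases $B_s\ne B_{\bar s}$.

*Case $x\ge1$ and $y<L_x-1$.* The power $z^{xy}$ comes only from the boundary of the rectangle spanned by $o$ and the site. Its coefficient is $y+2$ in $B_s$ and $x+2$ in $B_{\bar s}$.

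*Case $x\ge1$ and $y=L_x-1$.* Now $\bar s$ lies on the right contact, and the two coefficients are $y+2$ and $2x+4$. Suppose that they have a common value $\ell_0$. The power $z^{xy-1}$ comes from two loops, obtained by cutting one plaquette from the upper-left or the lower-right corner of the rectangle. For $\bar s$, each cut removes one contact site, and the coefficient is $2\ell_0-2$. For $s$, the first cut removes one and the second removes none, and the coefficient is at least $2\ell_0-1$.

Equations (12) and (13) therefore determine all $V_s$ with $|s|=d$. Repeating steps (3) and (4) for $d=0,\dots,L_x+L_y-2$ gives the whole profile.

The polynomials $A_s$ and $B_s$ are built from single-path sums, which can be computed by recursion over the two predecessors of each site. All other operations are quadratic equations, series divisions, matrix products, and linear systems of polynomial size. ∎

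Fewer data suffice if only uniqueness is required. For a response that is real analytic in $p$ parameters and in settings on a connected manifold, almost every choice of $2p+1$ settings separates all parameter pairs that the complete data separate [16,17]. By Theorem 3, almost every choice of $2\nu^2n+1$ settings $(\phi,E,\lambda,\zeta)$ thus distinguishes all profiles simultaneously.

## IV. DISCUSSIONS

### A. Limitations

Genericity cannot be dropped from Theorem 1. At $\phi=0$, a potential that depends only on $y$ affects $G$ only through the spectrum of the transverse chain. For $L_y=3$, the transverse profiles

$$
\left(\tfrac{\sqrt{13}}2,\,0,\,-\tfrac{\sqrt{13}}2\right)\quad\text{and}\quad\left(2,\,-\tfrac32,\,-\tfrac12\right)
$$

both have characteristic polynomial $E^3-\frac{21}4E$. Their conductances coincide for every $L_x$.

Neither part of (H) can simply be omitted. If both leads couple uniformly to all sites, $G$ depends only on the spectrum of $H$, and the $n!$-fold ambiguity returns.

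For the second part, couple both leads to one site shared by two triangles. Give the four bonds at that site unit hopping, and give the two opposite bonds hoppings $i\beta_1$ and $i\beta_2$, with $0<\beta_1<\beta_2$. A triangle with outer sites $s,r$ affects $G$ only through $v_s+v_r$ and $(v_s-v_r)^2+4\beta^2$. On an open set of potentials, the triangles can exchange these two numbers, which produces a solution that is not a permutation of $v$.

Uniqueness does not imply good conditioning. We have not bounded the constant $C$ or the basin of attraction in Theorem 2 as functions of sample size, and we do not exclude distant local minima. The operation count in Theorem 3 assumes exact data and arithmetic, and its interpolation steps can amplify noise strongly. Our results are therefore compatible with the nearly equal spectra of very different potentials reported in Ref. [8], which also uses different leads.

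Two settings studied numerically in Ref. [7] remain unproved here: reconstruction from a flux sweep at one energy, and reconstruction of the magnetization without a tunable notch.

### B. Applicability

Theorem 1 covers every connected bipartite sample with an uncontacted site, in any dimension and any known magnetic field. The sample may have known antidots, rough edges, and nonuniform hoppings. At zero field, the theorem also covers triangular and amorphous lattices with hoppings of one sign.

The energy interval may be arbitrarily short. It may also be replaced by any $4n$ distinct energies, because $P_wD_v\bar D_v-P_vD_w\bar D_w$ has degree less than $4n$. Theorem 2 applies almost surely to the mesh of Ref. [7] after an arbitrarily small independent random displacement of each energy.

Theorem 1 also survives thermal smearing at a known temperature. The measured conductance is then the convolution of the integrable function $G$ with minus the derivative of the Fermi function. This convolution is analytic in the chemical potential, and the Fourier transform of its kernel has no zeros. Its values on an interval therefore determine $G$.

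## V. CONCLUSION

We have shown that one conductance trace determines a generic potential up to lattice symmetry. For the potential problem of Kobayashi and Ohtsuki, mirror reflection is generically the only ambiguity, at every sample size with $L_x\ge3$, and no field sweep is needed. A generic set of $n+1$ measurements makes the mirror images the only global minima of the cost function, and each of them attracts gradient descent.

With one tunable corner site, magnetotransport determines every potential and magnetization profile through a sequence of linear problems. The main remaining question is how the required measurement precision grows with the size of the sample.

## REFERENCES

[1] S. Mukim, F. P. Amorim, A. R. Rocha, R. B. Muniz, C. Lewenkopf, and M. S. Ferreira, Phys. Rev. B **102**, 075409 (2020).

[2] N. C. Costa *et al.*, Inferring stealthy hyperuniform correlations from quantum transport, arXiv:2608.11188.

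[3] S. Daimon *et al.*, Nat. Commun. **13**, 3160 (2022).

[4] G. J. Percebois *et al.*, SciPost Phys. **15**, 242 (2023).

[5] Y. Hirasaki, K. Inui, and E. Saitoh, Phys. Rev. B **110**, 214201 (2024).

[6] Eshwar R A and S. Goutham Kumar, Differentiable 3D quantum transport beyond potentials, arXiv:2612.06186.

[7] K. Kobayashi and T. Ohtsuki, Backsolution: A framework for solving inverse problems via automatic differentiation, arXiv:2506.13210.

[8] A. Lopez-Bezanilla, Disorder signatures in coherent electronic waveguides, arXiv:2607.06866.

[9] H. Isozaki and H. Morioka, Inverse scattering at a fixed energy for discrete Schrödinger operators on the square lattice, arXiv:1208.4483.

[10] B. Gutkin and U. Smilansky, Can one hear the shape of a graph?, J. Phys. A **34**, 6061 (2001).

[11] D. Burgarth and K. Maruyama, Indirect Hamiltonian identification through a small gateway, New J. Phys. **11**, 103019 (2009).

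[12] R. Ma, C. Owens, A. LaChapelle, D. I. Schuster, and J. Simon, Hamiltonian tomography of photonic lattices, arXiv:1607.05180.

[13] S. Friedland, Inverse eigenvalue problems, Linear Algebra Appl. **17**, 15 (1977).

[14] T. Kappeler, Isospectral potentials on a discrete lattice. III, Trans. Amer. Math. Soc. **314**, 815 (1989), and Parts I and II cited there.

[15] N. Saburova, On isospectral potentials on periodic discrete graphs, arXiv:2611.06820.

[16] E. D. Sontag, For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification, J. Nonlinear Sci. **12**, 553 (2002).

[17] G. S. Alberti, D. Poletti, S. Sanna, and M. Santacesaria, Analytic inverse problems with finitely many random measurements, arXiv:2608.14324.

[18] D. S. Fisher and P. A. Lee, Phys. Rev. B **23**, 6851 (1981).

[19] H. Hochstadt, On the construction of a Jacobi matrix from spectral data, Linear Algebra Appl. **8**, 435 (1974).

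[20] R. Haydock, V. Heine, and M. J. Kelly, J. Phys. C **5**, 2845 (1972).
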